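\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Sharp Bernstein numbers of Sobolev-Lorentz embeddings]{Sharp Bernstein numbers of non-compact Sobolev-Lorentz embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

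\begin{document}

\begin{abstract}
We determine the order of the Bernstein numbers of
\[W_0^mL^{p,q}(\Omega)\to L^{\frac{dp}{d-mp},r}(\Omega),\qquad 1\le p<\tfrac dm,\]
for every non-empty open $\Omega\subseteq\R^d$ and all $q,r\in(0,\infty]$ for which this embedding holds. The order is $n^{-\min(\frac md,\frac1q-\frac1r)}$ if $p>1$ and $n^{-\min(\frac md,1-\frac1r)}$ if $p=1$. This completes results of Bourgain-Gromov, Lang-Mihula and Chuah-Lang-Yao. For $q<1=p=r$ the embedding is strictly singular but not finitely strictly singular. The upper bounds come from the Borsuk-Ulam theorem, applied to moment conditions on dyadic cubes that depend on the function.
\end{abstract}

\maketitle

\section{Introduction and Main results}

Consider the limiting Sobolev embeddings between Lorentz spaces,
\begin{equation}\label{Eqn::Embed}
    W_0^mL^{p,q}(\Omega)\hookrightarrow L^{p^*,r}(\Omega),\qquad p^*=\frac{dp}{d-mp},
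\end{equation}
where $\Omega\subseteq\R^d$ is open, $1\le m<d$ and $1\le p<d/m$.

Since a bump function can be concentrated at a point, none of these embeddings is compact, and their entropy, approximation and Kolmogorov numbers stay away from zero. Their \textbf{Bernstein numbers} $b_n$ may still tend to zero. In that case the embedding is called \textbf{finitely strictly singular}, and the rate of decay measures how mild the loss of compactness is. Definitions are given in Section~\ref{Sec::Proofs}, and \cite{EL} is a survey.

Bourgain and Gromov \cite{BG} proved the first decay estimate, for $W^{1,1}\hookrightarrow L^{\frac d{d-1}}$ on a cube. Lang and Mihula \cite{LM1} showed that $b_n\approx n^{-m/d}$ when $\Omega$ is bounded and $(q,r)=(p,p^*)$. They also showed that for $q=r=p$ the embedding is not even \textbf{strictly singular}; see \cite{LM2} for other optimal target spaces. General second indices were treated by Chuah, Lang and Yao \cite[Theorem~1]{CLY}. For $q<r$, with $q=1$ if $p=1$, they factored \eqref{Eqn::Embed} through Besov spaces and obtained
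\begin{equation}\label{Eqn::Old}
    b_n\le C_\eps\, n^{-\min(\frac1{p+\eps},\frac1q)(1-\max(\frac qr,\frac p{p^*}+\eps))}\qquad\text{for every }\eps>0.
\end{equation}
They also proved $b_n\ge c\,n^{-(\frac1q-\frac1r)}$, and noted that the two bounds agree when $p<q<r<p^*$. The true order in general was left open, and so was the case $p=1>q$.

In this paper we find the order of $b_n$ in all cases.

\begin{thm}\label{Thm::Main}
    Let $m\in\Z_+$, $1\le p<\frac dm$, $0<q,r\le\infty$, and let $\Omega\subseteq\R^d$ be a non-empty open set. The inequality $\|u\|_{L^{p^*,r}}\le C\|u\|_{W^mL^{p,q}}$ holds on $C_c^\infty(\Omega)$ if and only if
    \begin{equation}\label{Eqn::Range}
        p>1\ \text{ and }\ q\le r,\qquad\text{or}\qquad p=1\ \text{ and }\ q\le1\le r.
    \end{equation}
    Assume \eqref{Eqn::Range} and set
    \begin{equation}\label{Eqn::Theta}
        \theta=\min\Big(\frac md,\frac1q-\frac1r\Big)\quad\text{if }p>1,\qquad\qquad\theta=\min\Big(\frac md,1-\frac1r\Big)\quad\text{if }p=1.
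    \end{equation}
    Then there is a $C=C(d,m,p,q,r)$ such that
    \begin{equation}\label{Eqn::Main}
        C^{-1}n^{-\theta}\le b_n\big(W_0^mL^{p,q}(\Omega)\hookrightarrow L^{p^*,r}(\Omega)\big)\le Cn^{-\theta}\qquad\text{for all }n\ge1.
    \end{equation}
\end{thm}

The constants do not depend on $\Omega$, and no logarithm appears where the two terms of the minimum coincide. The gain over \eqref{Eqn::Old} is in general more than the removal of $\eps$. For example, let $d=3$, $m=1$ and $p=2$. For $(q,r)=(1,2)$ and $(6,\infty)$, the rates in \eqref{Eqn::Old} tend to $\frac14$ and $\frac19$ as $\eps\to0$, whereas $\theta=\frac13$ and $\frac16$. The sufficiency of \eqref{Eqn::Range} is classical. In the special case $q=p$, the upper bound in \eqref{Eqn::Main} can also be deduced from \cite{LM1} by dilation and H\"older's inequality, in line with a suggestion of Mihula recorded in \cite{CLY}. Our proof does not use \cite{LM1}.

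When $p=1$, lowering $q$ below $1$ improves neither the target space nor the rate. The examples which show this also answer both questions of \cite[Remark~3]{CLY} in the negative, see Remark~\ref{Rmk::Spector}. Lowering $q$ does affect strict singularity.

\begin{thm}\label{Thm::SS}
    Assume \eqref{Eqn::Range}. The embedding \eqref{Eqn::Embed} is strictly singular if and only if $q<r$. It is strictly singular but not finitely strictly singular if and only if $q<1=p=r$.
\end{thm}

It is remarked in the introduction of \cite{CLYBesov} that no natural Sobolev embedding with the latter property was known.

To prove the upper bound, we attach to each function $u$ a small family of dyadic cubes, determined by the size of $\nabla^mu$. The Borsuk-Ulam theorem gives, in every $n$-dimensional subspace, a function whose moments vanish on its own cubes. Such a function is bounded by a dyadic Riesz potential of $\nabla^mu$ from which the main terms have been removed.

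The Borsuk-Ulam theorem is a classical tool for widths, see e.g.\ \cite{DHM}, and it was used to prove finite strict singularity in \cite{CFPTT}. For $p=1$ we borrow two ideas from Cohen, DeVore, Petrushev and Xu \cite{CDPX}: Poincar\'e's inequality on a cube with a subcube removed, and counting the branching points of a dyadic tree.

\section{Definitions and Proofs}\label{Sec::Proofs}

All vector spaces are real. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. Unless stated otherwise, $C$ depends only on $d$, $m$ and the exponents involved.

The \textit{Bernstein numbers} of a bounded linear map $T:X\to Y$ between quasi-Banach spaces are
\[
    b_n(T)=\sup_{V\subseteq X,\ \dim V=n}\ \inf_{x\in V\setminus\{0\}}\frac{\|Tx\|_Y}{\|x\|_X}.
\]
The map $T$ is \textit{finitely strictly singular} if $b_n(T)\to0$. It is \textit{strictly singular} if it is bounded below on no infinite-dimensional subspace. The first property implies the second.

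Let $g^*$ denote the decreasing rearrangement of $g$. For $0<s<\infty$ and $0<r\le\infty$ the \textit{Lorentz quasi-norm} is
\[
    \|g\|_{s,r}=\|g\|_{L^{s,r}}=\Big(\int_0^\infty\big(t^{\frac1s}g^*(t)\big)^r\frac{dt}t\Big)^{\frac1r}=\Big(s\int_0^\infty t^{r-1}|\{|g|>t\}|^{\frac rs}dt\Big)^{\frac1r},
\]
with a supremum when $r=\infty$. We write $\|g\|_s=\|g\|_{s,s}$ for the $L^s$ norm, also when $s=\infty$. Recall that $\|g\|_{s,r_1}\lesssim\|g\|_{s,r_0}$ for $r_0\le r_1$. Since $g^*$ is monotone, for each fixed $A>0$ we have
\begin{equation}\label{Eqn::Discrete}
    \|g\|_{s,r}\approx_A\big\|\big(2^{k/s}g^*(A2^k)\big)_{k\in\Z}\big\|_{\ell^r}.
\end{equation}
From $g^*(t)\lesssim t^{-1/s_1}\|g\|_{s_1,r_1}$ we get
\begin{equation}\label{Eqn::Holder}
    \|g\|_{s_0,r_0}\lesssim|\{g\ne0\}|^{\frac1{s_0}-\frac1{s_1}}\|g\|_{s_1,r_1}\qquad\text{whenever }s_0<s_1.
\end{equation}
We will also use that convolution with $(2^{-\delta|k|})_{k\in\Z}$, $\delta>0$, is bounded on $\ell^r(\Z)$ for all $0<r\le\infty$.

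Put $|\nabla^mu|=\sum_{|\alpha|=m}|\partial^\alpha u|$ and $\|u\|_{W^mL^{p,q}}=\sum_{|\alpha|\le m}\|\partial^\alpha u\|_{p,q}$. If $p>1$ or $q\le1=p$, then $W_0^mL^{p,q}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in this quasi-norm. Its elements are extended by zero to $\R^d$.

We use the classical Sobolev-Lorentz inequalities. With $d'=\frac d{d-1}$, they read
\begin{align}
    \label{Eqn::Sob}\|u\|_{p^*,q}&\lesssim\|\nabla^mu\|_{p,q},&&u\in C_c^\infty(\R^d),\quad1<p<\tfrac dm,\quad0<q\le\infty;\\
    \label{Eqn::Sob1}\|u\|_{\frac d{d-m},1}&\lesssim\|\nabla^{m-1}u\|_{d',1}\lesssim\|\nabla^mu\|_1,&&u\in W^{m,1}(\R^d),\quad1\le m<d.
\end{align}
Here \eqref{Eqn::Sob} follows from the Hardy-Littlewood-Sobolev inequality by real interpolation, see \cite{Peetre}. It implies the first inequality in \eqref{Eqn::Sob1}, and the second one is in \cite{Alvino}. In particular \eqref{Eqn::Embed} is bounded under \eqref{Eqn::Range}.

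We first remove the domain and the lower order derivatives from the problem. Define
\[
    \beta_n=\sup_{V\subset C_c^\infty(\R^d),\ \dim V=n}\ \inf_{u\in V\setminus\{0\}}\frac{\|u\|_{p^*,r}}{\|\nabla^mu\|_{p,q}}\in(0,\infty].
\]

\begin{lem}\label{Lem::Reduce}
    If $\|u\|_{p^*,r}\le C\|u\|_{W^mL^{p,q}}$ on $C_c^\infty(\Omega)$, then $\beta_1<\infty$. Under \eqref{Eqn::Range}, the Bernstein numbers of \eqref{Eqn::Embed} satisfy $b_n\approx\beta_n$.
\end{lem}

\begin{proof}
    Let $V\subset C_c^\infty(\R^d)$ be finite-dimensional, fix $x_0\in\Omega$, and put $u_\lambda(x)=u((x-x_0)/\lambda)$. The quotient defining $\beta_n$ is the same for $u_\lambda$ as for $u$, and $\|\partial^\alpha u_\lambda\|_{p,q}=\lambda^{\frac dp-|\alpha|}\|\partial^\alpha u\|_{p,q}$. All quasi-norms on $V$ are equivalent. So if $\lambda$ is small enough, depending on $V$, then $u_\lambda\in C_c^\infty(\Omega)$ and $\|u_\lambda\|_{W^mL^{p,q}}\lesssim\|\nabla^mu_\lambda\|_{p,q}$ for all $u\in V$. This proves the first claim and $\beta_n\lesssim b_n$.

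    Conversely, let $V\subset W_0^mL^{p,q}(\Omega)$ be $n$-dimensional, with $\|u\|_{p^*,r}\ge b\|u\|_{W^mL^{p,q}}$ on $V$ for some $b>0$. Given $\eta>0$, approximating a basis of $V$ gives a linear map $T:V\to C_c^\infty(\Omega)$ with $\|Tu-u\|_{W^mL^{p,q}}\le\eta\|u\|_{W^mL^{p,q}}$. Since \eqref{Eqn::Embed} is bounded, for small $\eta$ we get
    \[\|Tu\|_{p^*,r}\gtrsim b\|u\|_{W^mL^{p,q}}\gtrsim b\|\nabla^mTu\|_{p,q},\qquad u\in V.\]
    Thus $\dim TV=n$ and $\beta_n\gtrsim b$.
\end{proof}

The next lemma is standard, compare \cite[Lemma~6]{CLY}.

\begin{lem}\label{Lem::Sum}
    Let $0<s<\infty$, $0<r\le\infty$, $A>0$, and let $a=(a_j)_{j\in\Z}$ be non-negative.
    \begin{enumerate}[(i)]
        \item\label{Item::Sum::Up} If $|g|\le\sum_ja_j2^{-j/s}\1_{E_j}$ with $|E_j|\le A2^j$ for all $j$, then $\|g\|_{s,r}\lesssim_A\|a\|_{\ell^r}$.
        \item\label{Item::Sum::Low} If $|\{|g|\ge a_j2^{-j/s}\}|\ge A2^j$ for all $j$, then $\|g\|_{s,r}\gtrsim_A\|a\|_{\ell^r}$.
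    \end{enumerate}
\end{lem}

\begin{proof}
    In \ref{Item::Sum::Up} we have $|\bigcup_{j<k}E_j|\le A2^k$, hence $2^{k/s}g^*(A2^k)\le\sum_{j\ge k}2^{-(j-k)/s}a_j$. In \ref{Item::Sum::Low} we have $2^{j/s}g^*(A2^{j-1})\ge a_j$. Both claims now follow from \eqref{Eqn::Discrete}.
\end{proof}

Fewer than $n$ homogeneous linear equations in $n$ unknowns have a non-zero solution. Our main tool says that this stays true when the choice of equations depends on the solution. It is a nonlinear substitute for the lemma on vectors with many maximal coordinates \cite[Lemma~4]{Plichko}, on which \eqref{Eqn::Old} rests.

\begin{lem}\label{Lem::Borsuk}
    Let $V$ be a vector space of dimension $n\ge1$, and let $(\lambda_i)_{i\in I}$ be linear functionals on $V$. Suppose that a set $I(u)\subseteq I$ is given for each $u\in V\setminus\{0\}$, in such a way that
    \[\#I(u)<n,\qquad I(-u)=I(u),\qquad\{u\ne0:i\in I(u)\}\text{ is open for each }i\in I.\]
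    Then there is a $u\ne0$ such that $\lambda_i(u)=0$ for all $i\in I(u)$.
\end{lem}

\begin{proof}
    The case $n=1$ is trivial. Let $n\ge2$ and let $S$ be a Euclidean unit sphere in $V$. If the claim fails, then $S$ is covered by the symmetric open sets $U_i=\{u\in S:i\in I(u),\ \lambda_i(u)\ne0\}\subsetneq S$. Choose a finite subcover $U_{i_1},\dots,U_{i_L}$ with distinct indices, and define
    \[
        F:S\to\R^{n-1},\qquad F(u)=\sum_{k=1}^L\dist(u,S\setminus U_{i_k})\,\lambda_{i_k}(u)\cdot(1,k,\dots,k^{n-2}).
    \]
    This map is continuous and odd. At each $u$, at least one and at most $n-1$ of the terms are non-zero. Any $n-1$ or fewer of the vectors $(1,k,\dots,k^{n-2})$ are linearly independent. Hence $F$ has no zero, which contradicts the Borsuk-Ulam theorem.
\end{proof}

\begin{rmk}\label{Rmk::Mixed}
    Lemma~\ref{Lem::Borsuk} gives the exact form of the sequence space estimate \cite[Proposition~3.5]{CLYBesov} behind \eqref{Eqn::Old}. For $0<p_0<p_1\le\infty$ and $0<q_0<q_1\le\infty$,
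    \[
        b_n\big(\ell^{q_0}(\ell^{p_0})\hookrightarrow\ell^{q_1}(\ell^{p_1})\big)=n^{-\kappa},\qquad\kappa=\min\big(\tfrac1{p_0}-\tfrac1{p_1},\tfrac1{q_0}-\tfrac1{q_1}\big).
    \]
    For the lower bound take $n$ unit vectors in one row or in one column. For the upper bound, given $x\ne0$, put $\rho_j=\|(x_{jk})_k\|_{\ell^{p_0}}$ and $w_{jk}=(|x_{jk}|/\rho_j)^{p_0}(\rho_j/\|\rho\|_{\ell^{q_0}})^{q_0}$, with $w_{jk}=0$ if $\rho_j=0$. Since $\sum w_{jk}=1$, the lemma applies to $I(x)=\{(j,k):w_{jk}>1/n\}$ and the coordinate functionals. So every $n$-dimensional subspace contains an $x$ with $\|\rho\|_{\ell^{q_0}}=1$ and $w_{jk}\le1/n$ for all $j,k$. Its non-zero entries satisfy $|x_{jk}|\le(nw_{jk})^{-\kappa}|x_{jk}|\le n^{-\kappa}(|x_{jk}|/\rho_j)^{p_0/p_1}\rho_j^{q_0/q_1}$, whence $\|x\|_{\ell^{q_1}(\ell^{p_1})}\le n^{-\kappa}$.

    The factorization in \cite{CLY} requires $p<p_0<p_1<p^*$, so even this formula cannot produce the exponent $\frac md$. For this reason we work with the functions directly.
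\end{rmk}

Let $\Dc$ be the set of half-open dyadic cubes in $\R^d$, of all sizes. Each cube has $2^d$ children and $4^d$ grandchildren. For $u\in C_c^\infty(\R^d)$ define
\[
    \mu_u(E)=\int_E|\nabla^mu|,\qquad\nu_u(Q)=\min\{\mu_u(Q\setminus H):H\text{ is a grandchild of }Q\}.
\]
For $p>1$ we will only need $\nu_u\le\mu_u$. The removal of $H$ matters for $p=1$. Set $K=4^d\binom{d+m-1}d$.

\begin{lem}\label{Lem::Pointwise}
    Let $V\subset C_c^\infty(\R^d)$ have dimension $n$. Suppose that a family $\Bc(u)\subset\Dc$ is given for each $u\in V\setminus\{0\}$, in such a way that $\#\Bc(u)<n/K$, $\Bc(-u)=\Bc(u)$, and $\{u\ne0:Q\in\Bc(u)\}$ is open for each $Q\in\Dc$. Then some $u\in V\setminus\{0\}$ satisfies
    \begin{equation}\label{Eqn::Pointwise}
        |u|\lesssim\sum_{Q\in\Dc\setminus\Bc(u)}|Q|^{\frac md-1}\nu_u(Q)\1_Q\qquad\text{on }\R^d.
    \end{equation}
\end{lem}

\begin{proof}
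    To each cube $Q$ we attach the $K$ functionals $u\mapsto\int_Hx^\alpha u\,dx$, where $H$ is a grandchild of $Q$ and $|\alpha|<m$. By Lemma~\ref{Lem::Borsuk} there is a $u\ne0$ on which all functionals attached to the cubes of $\Bc(u)$ vanish. Fix this $u$ and write $\mu=\mu_u$, $\nu=\nu_u$.

    For a cube $A$, let $P_A$ be the $L^2(A)$-orthogonal projection onto the polynomials of degree less than $m$. Let $A$ be a child or a grandchild of $Q$. Then $P_Au=0$ if $Q\in\Bc(u)$. Moreover, for every $Q$, scaling gives
    \begin{equation}\label{Eqn::Proj}
        \sup_Q|P_Av|\lesssim|Q|^{-1}\int_A|v|.
    \end{equation}
    Call such an $A$ \textit{light in $Q$} if $\mu(A)\le\frac12\mu(Q)$. We claim that
    \begin{equation}\label{Eqn::Light}
        \sup_Q|P_Au-P_Bu|\lesssim|Q|^{\frac md-1}\nu(Q)\qquad\text{if $A$ and $B$ are light in }Q.
    \end{equation}
    Let $H$ be a grandchild of $Q$ of largest $\mu$-measure, so that $\nu(Q)=\mu(Q\setminus H)$. Put $G=Q$ if $H$ is light in $Q$, and $G=Q\setminus H$ otherwise. In the second case a light cube cannot contain $H$, so it is disjoint from $H$. Thus in both cases $A\cup B\subseteq G$ and $\mu(G)\le2\nu(Q)$. The interior of $G$ is a Lipschitz domain, which is connected because $d\ge2$. Up to translations and dilations only finitely many such domains occur. By Poincar\'e's inequality there is therefore a polynomial $P$ of degree less than $m$ with $\int_G|u-P|\lesssim|Q|^{m/d}\mu(G)$. Since $P_Au-P_Bu=P_A(u-P)-P_B(u-P)$, the claim follows from \eqref{Eqn::Proj}.

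    Now fix $x\in\R^d$. For $k\in\Z$ let $Q_k\ni x$ be the dyadic cube of side $2^{-k}$, and let $A_k$ be a child of $Q_k$ of smallest $\mu$-measure. By \eqref{Eqn::Proj}, applied to $u-u(x)$ and to $u$, the values $P_{A_k}u(x)$ tend to $u(x)$ as $k\to\infty$ and to $0$ as $k\to-\infty$. Hence
    \[|u(x)|\le\sum_{k\in\Z}|P_{A_{k+1}}u(x)-P_{A_k}u(x)|.\]
    Both $A_k$ and $A_{k+1}$ are light in $Q_k$. The $k$-th term vanishes if $Q_k\in\Bc(u)$, and otherwise we bound it by \eqref{Eqn::Light}. This proves \eqref{Eqn::Pointwise}.
\end{proof}

The upper bound is now a matter of choosing $\Bc(u)$.

\begin{prop}\label{Prop::Upper}
    Under \eqref{Eqn::Range} we have $\beta_n\lesssim n^{-\theta}$, with $\theta$ as in \eqref{Eqn::Theta}.
\end{prop}

\begin{proof}
    Fix an $n$-dimensional $V\subset C_c^\infty(\R^d)$. We must find a non-zero $u\in V$ with $\|u\|_{p^*,r}\lesssim n^{-\theta}\|\nabla^mu\|_{p,q}$.

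    \medskip\noindent\textit{The case $p>1$.} If $q=r$ the claim is \eqref{Eqn::Sob}, so let $q<r$. In particular $q<\infty$. For $u\in V\setminus\{0\}$ put $f=|\nabla^mu|$ and $f_Q=\mu_u(Q)/|Q|$. For $j\in\Z$ define
    \[
        h_j=2^{-j}\int_0^{2^j}f^*=2^{-j}\sup_{|E|=2^j}\int_Ef,\qquad\gamma_j=2^{j/p}h_j,\qquad\Gamma=\|\gamma\|_{\ell^q},\qquad w_j=(\gamma_j/\Gamma)^q.
    \]
    We have $h_j\le h_{j-1}\le2h_j$ and $\gamma_j\le\sum_{k<j}2^{-(j-k)(1-\frac1p)}2^{k/p}f^*(2^k)$. Since $p>1$, \eqref{Eqn::Discrete} gives $\Gamma\lesssim\|f\|_{p,q}$. As functions of $u$, each $h_j$ is a norm on $V$, and $\Gamma$ is a norm or a $q$-norm. Hence $f_Q$, $h_j$ and $w_j$ are even and continuous on $V\setminus\{0\}$. Also $w_j>0$ and $\sum_jw_j=1$.

    Let $E_j$ be the union of all $Q\in\Dc$ with $f_Q>h_j$. A finite union $E$ of such cubes is a disjoint union of such cubes. Therefore $|E|^{-1}\int_0^{|E|}f^*\ge|E|^{-1}\int_Ef>h_j$, which forces $|E|<2^j$. It follows that $|E_j|\le2^j$.

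    Put $N=\frac n{3K}$ and
    \[
        \Bc(u)=\bigcup_{j\in\Z}\Big\{Q\in\Dc:f_Q>h_j\ \text{ and }\ |Q|>\frac{2^j}{Nw_j}\Big\}.
    \]
    The condition $Q\in\Bc(u)$ is even and open in $u$. The set $E_j$ contains at most $2^j/v$ dyadic cubes of a given volume $v$. Summing over $v$, it contains at most $2Nw_j$ dyadic cubes of volume greater than $2^j/(Nw_j)$. Thus $\#\Bc(u)\le2N<n/K$, and Lemma~\ref{Lem::Pointwise} gives a $u\ne0$ satisfying \eqref{Eqn::Pointwise}.

    Consider a cube $Q\notin\Bc(u)$ with $f_Q>0$. We have $h_j\ge f_Q$ when $2^j\le|Q|$, and $h_j\to0$ as $j\to\infty$. So there is a $j$ with $h_j<f_Q\le h_{j-1}\le 2h_j$. For this $j$,
    \[
        Q\subseteq E_j,\qquad|Q|\le2^j\min\big(1,(Nw_j)^{-1}\big),\qquad|Q|^{\frac md-1}\nu_u(Q)\le2h_j|Q|^{\frac md}.
    \]
    Group the cubes in \eqref{Eqn::Pointwise} according to $j$. In each group, the cubes containing a given point contribute a geometric series. Since $0\le\theta\le\frac md$, we obtain
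    \[
        |u|\lesssim\sum_{j\in\Z}h_j2^{\frac{jm}d}\min\big(1,(Nw_j)^{-1}\big)^{\frac md}\1_{E_j}
        \le\sum_{j\in\Z}\gamma_j(Nw_j)^{-\theta}2^{-\frac j{p^*}}\1_{E_j}
        =\Gamma N^{-\theta}\sum_{j\in\Z}w_j^{\frac1q-\theta}2^{-\frac j{p^*}}\1_{E_j}.
    \]
    Because $\frac1q-\theta\ge\frac1r$ and $\sum_jw_j=1$, the sequence $(w_j^{1/q-\theta})_j$ lies in the unit ball of $\ell^r$. Lemma~\ref{Lem::Sum}~\ref{Item::Sum::Up} now gives $\|u\|_{p^*,r}\lesssim\Gamma N^{-\theta}\lesssim n^{-\theta}\|\nabla^mu\|_{p,q}$.

    \medskip\noindent\textit{The case $p=1$.} Put $M=M(u)=\|\nabla^mu\|_1$. Since $q\le1$ we have $M\lesssim\|\nabla^mu\|_{1,q}$. We first show that
    \begin{equation}\label{Eqn::Count}
        \#\{Q\in\Dc:\nu_u(Q)>t\}\le2\cdot4^dM/t,\qquad t>0.
    \end{equation}
    A cube with $\nu_u(Q)>t$ has at least two grandchildren of $\mu_u$-measure greater than $4^{-d}t$. Let $\Fc$ be a finite family of such cubes, whose side lengths are all even powers of $2$ or all odd powers of $2$. Adjoin to $\Fc$ two such grandchildren of each of its members. Ordered by inclusion, the enlarged family is a finite forest in which every member of $\Fc$ has at least two immediate descendants. It therefore has at least $\#\Fc$ leaves. The leaves are disjoint cubes of $\mu_u$-measure greater than $4^{-d}t$, so $\#\Fc\le4^dM/t$. Adding the two parities gives \eqref{Eqn::Count}.

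    Put $\tau=3\cdot4^dKM/n$ and $\Bc(u)=\{Q\in\Dc:\nu_u(Q)>\tau\}$. Both $\nu_u(Q)$ and $\tau$ are even and continuous in $u$, and $\#\Bc(u)<n/K$ by \eqref{Eqn::Count}. Let $u\ne0$ be given by Lemma~\ref{Lem::Pointwise}. Since $\frac md-1=-\frac1{p^*}$,
    \[
        |u|\lesssim\sum_{l=0}^\infty2^{-l}\tau g_l,\qquad g_l=\sum_{Q\in\Cc_l}|Q|^{-\frac1{p^*}}\1_Q,\qquad\Cc_l=\{Q\in\Dc:2^{-l-1}\tau<\nu_u(Q)\le2^{-l}\tau\}.
    \]
    As in \cite{Temlyakov}, at each point the sum defining $g_l$ is comparable to its largest term. Hence $g_l^{p^*}\lesssim\sum_{Q\in\Cc_l}|Q|^{-1}\1_Q$, and $\|g_l\|_{p^*}^{p^*}\lesssim\#\Cc_l\lesssim2^ln$ by \eqref{Eqn::Count}. As $p^*>1$, we conclude that
    \[
        \|u\|_{p^*}\lesssim\frac Mn\sum_{l=0}^\infty2^{-l}(2^ln)^{\frac1{p^*}}\lesssim n^{-\frac md}M.
    \]
    This settles the case $r\ge p^*$, in which $\theta=\frac md$. For $1\le r<p^*$ write $\frac1r=1-\eta+\frac\eta{p^*}$ with $0\le\eta<1$, so that $\eta\frac md=1-\frac1r=\theta$. By H\"older's inequality and \eqref{Eqn::Sob1}, $\|u\|_{p^*,r}\le\|u\|_{p^*,1}^{1-\eta}\|u\|_{p^*}^\eta\lesssim n^{-\theta}M$.
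\end{proof}

We turn to the sharpness of the exponent $\theta$ and of the range \eqref{Eqn::Range}.

\begin{prop}\label{Prop::Lower}
    If \eqref{Eqn::Range} holds, then $\beta_n\gtrsim n^{-\theta}$. If \eqref{Eqn::Range} fails, then $\beta_1=\infty$.
\end{prop}

For $p=1$ we need bump functions whose derivatives of order $m$ all live on a thin set. We obtain them by smoothing a box spline, see \cite{BHR} for these functions.

\begin{lem}\label{Lem::Spline}
    There are non-negative $\phi_\eps\in C_c^\infty(\R^d)$, $0<\eps\le1$, supported in a fixed ball, and a $c=c(d,m)>0$ such that
    \[
        \int\phi_\eps=1,\qquad|\{\phi_\eps\ge c\}|\ge c,\qquad\|\nabla^m\phi_\eps\|_\infty\lesssim\eps^{-1},\qquad|\{\nabla^m\phi_\eps\ne0\}|\lesssim\eps.
    \]
\end{lem}

\begin{proof}
    Let $L=d+m-1$ and $\xi_i=(1,i,\dots,i^{d-1})$ for $1\le i\le L$. Any $d$ of these vectors are linearly independent. Let $\sigma_i$ be the uniform probability measure on the segment $[0,\xi_i]$, and put $\phi=\sigma_1*\dots*\sigma_L$. Since $\sigma_1*\dots*\sigma_d$ is the normalized indicator function of a parallelepiped, $\phi$ is a bounded, compactly supported probability density.

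    For $I\subset\{1,\dots,L\}$ with $\#I=m$ put $D_I=\prod_{i\in I}(\xi_i\cdot\nabla)$. We have $(\xi_i\cdot\nabla)\sigma_i=\delta_0-\delta_{\xi_i}$. So $D_I\phi$ is a signed sum of translates of the convolution of the $d-1$ measures $\sigma_i$, $i\notin I$. This convolution is the normalized surface measure of a $(d-1)$-dimensional parallelepiped.

    Choose $\zeta_I\ne0$ orthogonal to all $\xi_i$ with $i\notin I$. For $\#J=m$, the product $\prod_{i\in J}\xi_i\cdot\zeta_I$ is non-zero exactly when $J=I$. Hence the operators $D_I$ are linearly independent. There are $\binom{d+m-1}m$ of them, so they span the homogeneous constant coefficient operators of order $m$. Consequently each $\partial^\alpha\phi$ with $|\alpha|=m$ is a finite linear combination of surface measures of $(d-1)$-dimensional parallelepipeds.

    Let $\phi_\eps$ be the convolution of $\phi$ with a standard non-negative mollifier at scale $\eps$. Then $\nabla^m\phi_\eps$ vanishes outside the $\eps$-neighborhood of these parallelepipeds, and $|\nabla^m\phi_\eps|\lesssim\eps^{-d}\eps^{d-1}$. Finally, the $\phi_\eps$ are uniformly bounded, have integral $1$ and are supported in a fixed ball. This gives $|\{\phi_\eps\ge c\}|\ge c$ for small $c$.
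\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop::Lower}]
    Fix a non-zero $\psi\in C_c^\infty((0,1)^d)$.

    \medskip\noindent\textit{Bumps of one size.} Let $V$ be spanned by $n$ distinct integer translates of $\psi$, and fix $s\in(p,p^*)$. On $V$ we have $\|\nabla^mu\|_s\approx\|u\|_s$. Using \eqref{Eqn::Holder} twice,
    \[
        \|\nabla^mu\|_{p,q}\lesssim n^{\frac1p-\frac1s}\|\nabla^mu\|_s\approx n^{\frac1p-\frac1s}\|u\|_s\lesssim n^{\frac1p-\frac1{p^*}}\|u\|_{p^*,r},\qquad u\in V.
    \]
    Thus $\beta_n\gtrsim n^{-m/d}$ in all cases.

    \medskip\noindent\textit{Bumps of different sizes.} Let $\psi_j=\psi$ if $p>1$, as in \cite[Proposition~5]{CLY}, and let $\psi_j=\phi_{2^{-j}}$ if $p=1$. For $a\in\R^N$ put
    \begin{equation}\label{Eqn::Ua}
        U_a=\sum_{j=1}^Na_ju_j,\qquad u_j(x)=2^{-j/p^*}\psi_j\big(2^{-j/d}(x-x_j)\big),
    \end{equation}
    with the points $x_j$ chosen so that the $u_j$ have disjoint supports. We have $|u_j|\gtrsim2^{-j/p^*}$ on a set of measure $\gtrsim2^j$. By Lemma~\ref{Lem::Sum}~\ref{Item::Sum::Low},
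    \begin{equation}\label{Eqn::UaLow}
        \|U_a\|_{p^*,r}\gtrsim\|a\|_{\ell^r}.
    \end{equation}

    Let $p>1$. Then $|\nabla^mu_j|\lesssim2^{-j/p}$, and the support of $u_j$ has measure at most $2^j$. Lemma~\ref{Lem::Sum}~\ref{Item::Sum::Up} gives $\|\nabla^mU_a\|_{p,q}\lesssim\|a\|_{\ell^q}$. If $q\le r$, we take $N=n$ and get $\beta_n\gtrsim n^{-(\frac1q-\frac1r)}$. If $q>r$, we take $a=(1,\dots,1)$, let $N\to\infty$ and get $\beta_1=\infty$.

    Let $p=1$. By Lemma~\ref{Lem::Spline} we have $|\nabla^mu_j|\lesssim1$ and $|\{\nabla^mu_j\ne0\}|\lesssim1$, uniformly in $j$. So \eqref{Eqn::Holder} gives, for every $q$,
    \begin{equation}\label{Eqn::UaUp}
        \|\nabla^mU_a\|_{1,q}\lesssim N^{1-\frac1s}\|\nabla^mU_a\|_s\lesssim N^{1-\frac1s}\|a\|_{\ell^s},\qquad1<s\le\infty.
    \end{equation}
    We compare this with \eqref{Eqn::UaLow}.
    \begin{itemize}
        \item If $r>1$, take $s=r$ and $N=n$. This gives $\beta_n\gtrsim n^{-(1-\frac1r)}$.
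        \item If $r=1$, take $s=2$ and $N=2^n$, and index the coordinates of $\R^N$ by $\omega\in\{-1,1\}^n$. On the $n$-dimensional space of vectors $a_\omega=\sum_{i=1}^nc_i\omega_i$, Khintchine's inequality gives $N^{1/2}\|a\|_{\ell^2}\lesssim\|a\|_{\ell^1}$. Hence $\beta_n\gtrsim1$.
        \item If $r<1$, take $a=(1,\dots,1)$. Then $\beta_1\gtrsim N^{\frac1r-1}$ for all $N$, so $\beta_1=\infty$.
    \end{itemize}

    It remains to treat $p=1<q$. Let $u=\sum_{j=1}^N\phi_{2^{-j}}$. Then $\|u\|_{p^*,r}\gtrsim\|u\|_1=N$ by \eqref{Eqn::Holder}, while $\|\nabla^mu\|_{1,q}\lesssim N^{1/q}$ by Lemma~\ref{Lem::Sum}~\ref{Item::Sum::Up}. Again $\beta_1=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Main}]
    Condition \eqref{Eqn::Range} is sufficient by \eqref{Eqn::Sob} and \eqref{Eqn::Sob1}. It is necessary by Lemma~\ref{Lem::Reduce} and Proposition~\ref{Prop::Lower}. Under \eqref{Eqn::Range}, Lemma~\ref{Lem::Reduce} and Propositions~\ref{Prop::Upper} and \ref{Prop::Lower} give $b_n\approx\beta_n\approx n^{-\theta}$.
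\end{proof}

\begin{rmk}\label{Rmk::Spector}
    Let $0<q<1$. It is asked in \cite[Remark~3]{CLY} whether
    \[
        W^1L^{1,q}(\R^d)\subset\Bs^{1-\rho}_{\frac d{d-\rho},q}(\R^d)\quad(0<\rho\le d),\qquad\|(-\Delta)^{-\frac\rho2}\nabla u\|_{\frac d{d-\rho},q}\lesssim\|\nabla u\|_{1,q}\quad(0<\rho<d),
    \]
    where $\Bs$ denotes Besov spaces. Both statements fail for every $\rho$. Indeed, we have the standard embeddings $\Bs^{1-\rho}_{d/(d-\rho),q}\subset\Bs^{1-d}_{\infty,q}$ and $L^{d/(d-\rho),q}\subset\dot\Bs^{\rho-d}_{\infty,q}$. Using dilations for the first statement and lifting for the second, either one would imply
    \[
        \Big(\int_0^\infty\big(t^{d-1}\|e^{t^2\Delta}u\|_\infty\big)^q\frac{dt}t\Big)^{1/q}\approx\|u\|_{\dot\Bs^{1-d}_{\infty,q}}\lesssim\|\nabla u\|_{1,q},\qquad u\in C_c^\infty(\R^d).
    \]
    Take $u=U_a$ from \eqref{Eqn::Ua} with $m=p=1$ and $a=(1,\dots,1)$. Each $u_j$ is non-negative, has integral $2^{j/d}$, and is supported in a ball of radius $\lesssim2^{j/d}$. Hence $t^{d-1}\|e^{t^2\Delta}u\|_\infty\gtrsim1$ for $1\le t\le2^{N/d}$, and the left side is $\gtrsim N^{1/q}$. The right side is $\lesssim N$ by \eqref{Eqn::UaUp}.
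\end{rmk}

\begin{proof}[Proof of Theorem~\ref{Thm::SS}]
    For $q=r$ the embedding is not strictly singular by \cite[Proposition~5]{CLY}. For $q<r$, Theorem~\ref{Thm::Main} shows that it fails to be finitely strictly singular exactly when $q<1=p=r$. It remains to prove strict singularity in that case.

    Suppose that $\|u\|_{p^*,1}\gtrsim\|u\|_{W^mL^{1,q}}$ on an infinite-dimensional subspace $Z\subseteq W_0^mL^{1,q}(\Omega)\subset W^{m,1}(\R^d)$. From now on constants may depend on $Z$. By Theorem~\ref{Thm::Main} with target $L^{p^*}$, there are $u_k\in Z$ with $\|u_k\|_{W^mL^{1,q}}=1$ and $\|u_k\|_{p^*}\to0$. Put
    \[v_k=|\nabla^{m-1}u_k|,\qquad f_k=|\nabla^mu_k|,\qquad D_k(t)=|\{f_k>t\}|.\]
    Then $v_k\in W^{1,1}(\R^d)$, $|\nabla v_k|\lesssim f_k$ and $\|v_k\|_1+\|f_k\|_1\lesssim1$. The Gagliardo-Nirenberg inequality \cite{Nirenberg}, which is not needed if $m=1$, gives
    \begin{equation}\label{Eqn::GN}
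        \|v_k\|_{d'}\lesssim\|f_k\|_1^{1-\frac1m}\|u_k\|_{p^*}^{\frac1m}\to0.
    \end{equation}

    We first show that a fixed part of the mass of $f_k$ moves to larger and larger heights. Let $\tau>0$. We use \eqref{Eqn::Sob1}, then Chebyshev's inequality for $t<\tau$, and then \eqref{Eqn::Sob1} of order one for $(v_k-\tau)_+$:
    \[
        1\lesssim\|u_k\|_{p^*,1}\lesssim\int_0^\infty|\{v_k>t\}|^{\frac1{d'}}dt\lesssim\tau^{\frac1d}+\|(v_k-\tau)_+\|_{d',1}\lesssim\tau^{\frac1d}+\int_{\{v_k>\tau\}}f_k.
    \]
    Fixing a small $\tau$, we find an $\eta>0$ with $\int_{\{v_k>\tau\}}f_k\ge2\eta$ for all $k$. By \eqref{Eqn::GN}, $|\{v_k>\tau\}|\to0$. So for each $T>0$ and all large $k$,
    \[\int_T^\infty D_k(t)\,dt=\int(f_k-T)_+\ge2\eta-T|\{v_k>\tau\}|\ge\eta.\]
    Since $tD_k(t)\le\|f_k\|_1\lesssim1$ and $q<1$, we have $t^{q-1}D_k(t)^q\gtrsim D_k(t)$. After passing to a subsequence, we can therefore choose pairwise disjoint bounded intervals $J_k\subset(0,\infty)$ with
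    \begin{equation}\label{Eqn::Heights}
        \int_{J_k}t^{q-1}D_k(t)^q\,dt\gtrsim1\qquad\text{for all }k.
    \end{equation}

    Now let $w=\sum_{k=1}^N\omega_ku_k$ with independent uniform signs $\omega_k$, and put $D(t)=|\{|\nabla^mw|>t\}|$. Changing the sign $\omega_k$ changes $\nabla^mw(x)$ by $\pm2\nabla^mu_k(x)$. Hence, for each $x$ and $k\le N$, we have $|\nabla^mw(x)|\ge f_k(x)$ with probability at least $\frac12$. Thus the random variable $R=|\{f_k>t\}\cap\{|\nabla^mw|>t\}|$ satisfies $\E R\ge\frac12D_k(t)$ and $R\le\min(D(t),D_k(t))$. When $D_k(t)>0$, this gives
    \[\E\big[D(t)^q\big]\ge\E[R^q]\ge D_k(t)^{q-1}\,\E R\ge\tfrac12D_k(t)^q.\]
    By \eqref{Eqn::Heights},
    \[\E\|\nabla^mw\|_{1,q}^q\ge\sum_{k=1}^N\int_{J_k}t^{q-1}\,\E\big[D(t)^q\big]\,dt\gtrsim N.\]
    For some choice of signs we therefore have, using $w\in Z$ and \eqref{Eqn::Sob1},
    \[N^{1/q}\lesssim\|w\|_{W^mL^{1,q}}\lesssim\|w\|_{p^*,1}\lesssim\|\nabla^mw\|_1\le\sum_{k=1}^N\|f_k\|_1\lesssim N.\]
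    As $q<1$, this is impossible for large $N$.
\end{proof}

\end{document}
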